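\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{The negative dispersion of exciton-polaritons beyond the Bogoliubov approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The negative branch in the photoluminescence (PL) of exciton-polaritons is usually calculated by linearizing about a condensate of fixed phase. Here we bound it in the full nonlinear master equation, for any homogeneous steady state and any system size, with errors given by equal-time averages. Its weight is at least the zero-temperature Bogoliubov value, up to explicit fluctuation and damping terms. For a gas pumped at low momenta, the weight at large kinetic energy is set by the local pair correlation $g^{(2)}$, with or without a condensate. Thermal light below threshold therefore carries twice the Bogoliubov weight. For a locally saturable reservoir we also obtain the line shape in closed form, with a bound on its error. This form fixes the quasiparticle population, and has a negative peak even without interactions or relaxation oscillations.
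\end{abstract}

\maketitle

Experiments on exciton-polariton condensates \cite{kasprzak06} have now resolved both halves of the Bogoliubov dispersion. The positive branch was seen in the photoluminescence (PL) \cite{utsunomiya08}. The negative, or ghost, branch has been seen by four-wave mixing \cite{wouters09,kohnle11} and in spontaneous emission \cite{pieczarka15,pieczarka20}. Byrnes {\it et al.} \cite{byrnes12} calculated its PL by linearizing the reservoir model of Ref.~\cite{wouters07} and assigning a thermal population to the quasiparticles. They found that the branch appears once the interaction energy reaches the linewidth, or when the reservoir supports relaxation oscillations, and that it dominates at low temperature. Later work has replaced the thermal assumption by microscopic noise \cite{chiocchetta14,frerot23} or kinetics \cite{doan20}, included dark excitons \cite{pieczarka22}, and found that nonequilibrium effects can suppress the branch in an electron-hole-photon model \cite{hanai18}. These calculations expand about a condensate, and to our knowledge none of them bounds the error of doing so. Yet a large pumped system in two dimensions is not expected to have long-range order \cite{altman15}.

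In this paper we calculate the negative branch without linearization, symmetry breaking or an assumed temperature. The main result is Eq.~(\ref{main}), which compares its exact weight with an equal-time average, for arbitrary Markovian pumping and loss. From it we obtain a lower bound at every nonzero momentum, Eq.~(\ref{lower}), and a large-momentum law that needs no condensate, Eq.~(\ref{law}). The same method gives the whole spectrum of the reservoir model with an error bound, Eq.~(\ref{shape}). We borrow the idea of expanding in local density fluctuations and gradients from the theory of quasicondensates \cite{mora03}, and the use of commutators from the sum rule method \cite{stringari95,freericks13}. The new step is to close the equations of motion on three composite operators, with an exact remainder whose effect on the spectrum can be bounded.

We place the polaritons on a periodic square lattice of $M$ sites, which supplies the cutoff required by a contact interaction. With $\hbar=1$, the Hamiltonian of Ref.~\cite{byrnes12} becomes
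\begin{align}
H=\sum_x\Big[p_x^\dagger (Kp)_x+\frac U2 n_x(n_x-1)+\tilde U m_xn_x\Big],
\qquad (Kp)_x=J\sum_{x'}(p_x-p_{x'}),
\end{align}
where $n_x=p_x^\dagger p_x$, $m_x$ is the number of reservoir particles on site $x$, and $x'$ runs over the neighbors of $x$. For lattice spacing $\ell$ and mass $m^*$ we have $J=1/2m^*\ell^2$, and $U,\tilde U\ge0$ are the continuum couplings divided by $\ell^2$. Fourier components are $X_{\bm k}=M^{-1/2}\sum_xe^{-i\bm k\cdot x}X_x$, and $K$ has eigenvalues $E=2J(2-\cos k_1-\cos k_2)$. Operators evolve under
\begin{align}
{\cal L}X=i[H,X]+{\cal D}X,\qquad
{\cal D}X=\sum_L\Big(L^\dagger XL-\frac12\{L^\dagger L,X\}\Big).
\end{align}
The jump operators $L$ are left arbitrary for now. Averages are taken in any translation-invariant steady state in which they are finite, and we write $\|X\|^2=\langle X^\dagger X\rangle$. Parseval's identity reads $M^{-1}\sum_{\bm k}\|X_{\bm k}\|^2=\|X_x\|^2$.

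Choose reference numbers $\bar n>0$ and $\bar m$, and put $\delta n=n-\bar n$, $\delta m=m-\bar m$, $\lambda=U\bar n$ and $\tilde\lambda=\tilde U\bar n$. Frequencies are measured from $\mu=U\bar n+\tilde U\bar m$, so the equations of motion are generated by $\Lambda=i{\cal L}-\mu$. The usual variables $p_{\bm k}$, $p^\dagger_{-\bm k}$ and $\delta m_{\bm k}$ can only be mixed by using the phase of a condensate. We use instead
\begin{align}
p_x,\qquad y_x=\delta n_x\,p_x/\bar n,\qquad z_x=\delta m_x\,p_x/\bar n ,
\end{align}
each of which removes exactly one polariton.

To find their equations, let $d=p_{x'}-p_x$ be the difference across a bond. Expanding in $d$, with all creation operators kept on the left, gives
\begin{align}
n_{x'}p_{x'}-n_xp_x=d^\dagger p_x^2+2n_xd+Q,\qquad Q=(2d^\dagger p_x+p_{x'}^\dagger d)\,d .
\end{align}
Summing over neighbors yields $K(np)=(Kp^\dagger)p^2+2nKp-J\sum_{x'}Q$. The commutator of $np$ with the kinetic energy $H_K$ is $2nKp-(Kp^\dagger)p^2$, and hence equals $4nKp-K(np)-J\sum_{x'}Q$. The interactions simply multiply each of the three operators on the left by $\mu+V$, where $V=U\delta n+\tilde U\delta m$. At each $\bm k$ we therefore have exactly
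\begin{align}
\Lambda p&=Ep+\lambda y+\tilde\lambda z+i{\cal D}p,\nonumber\\
\Lambda y&=2Ep-Ey+R_y+i{\cal D}y,\label{eom}\\
\Lambda z&=R_z+i{\cal D}z,\nonumber
\end{align}
where the remainders are given in real space by
\begin{align}
\bar nR_y=V\delta n\,p+4\,\delta n\,Kp-J\sum_{x'}Q,\qquad
\bar nR_z=V\delta m\,p+\delta m\,Kp .
\label{rem}
\end{align}
Every term of (\ref{rem}) is quadratic in $\delta n$, $\delta m$ and $d$, and involves only a site and its neighbors. Slow wandering of the phase across the sample does not enter.

We next convert equations of motion into statements about spectra. Define
\begin{align}
C_{XY}(t)=e^{i\mu t}\langle X^\dagger(0)Y(t)\rangle=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}S_{XY}(\omega),
\end{align}
and write $S_X=S_{XX}$. Up to the photonic Hopfield factor, the PL is $S(\bm k,\omega)=S_{p_{\bm k}}(\omega)$. Since $S_{XY}(\omega)$ is a positive semidefinite matrix, $\sqrt{S_X(\omega)}$ obeys the triangle inequality in $X$. The identity we need is
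\begin{align}
S_{(\omega-\Lambda)X}(\omega)={\cal E}(X),\qquad {\cal E}(X)\equiv\sum_L\big\|[L,X]\big\|^2 ,
\label{white}
\end{align}
which is a form of the generalized Einstein relation \cite{lax66}.

To verify it, note that the regression theorem gives $i\partial_tC_{XY}=C_{X,\Lambda Y}$ for $t>0$ and $i\partial_tC_{XY}=C_{\Lambda X,Y}$ for $t<0$. The left side of (\ref{white}) is the Fourier transform of
\begin{align}
(i\partial_t)^2C_{XX}-i\partial_t(C_{X,\Lambda X}+C_{\Lambda X,X})+C_{\Lambda X,\Lambda X},\nonumber
\end{align}
which thus vanishes for $t\ne0$. At $t=0$ the jump of $i\partial_tC_{XX}$ produces a delta function of strength $-\langle X^\dagger{\cal L}X+({\cal L}X)^\dagger X\rangle$. This equals ${\cal E}(X)$, because
\begin{align}
{\cal L}(X^\dagger X)-X^\dagger{\cal L}X-({\cal L}X)^\dagger X=\sum_L[L,X]^\dagger[L,X]\nonumber
\end{align}
and $\langle{\cal L}(X^\dagger X)\rangle=0$ in a steady state. By polarization, (\ref{white}) also holds when $X$ is a linear combination with $\omega$-dependent coefficients. If sharp lines are present, the spectra are read as densities with respect to a common measure, in which ${\cal E}$ has no weight on the lines. The integrated inequalities below are then unchanged.

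For $\bm k\ne0$, let $\epsilon=\sqrt{E(E+2\lambda)}$ and introduce the Bogoliubov coefficients through $2\epsilon u^2=E+\lambda+\epsilon$ and $2\epsilon v^2=E+\lambda-\epsilon$, so that $2\epsilon uv=\lambda$. With $c_\pm=1\pm E/\epsilon$, define
\begin{align}
b^\pm=\lambda y+(E\pm\epsilon)p+c_\pm\tilde\lambda z,\qquad b^0=(c_+-c_-)\tilde\lambda z .
\end{align}
Then $2\epsilon p=b^+-b^--b^0$, which splits the field into positive, negative and dispersionless parts. From (\ref{eom}) we find $\Lambda b^\sigma=\sigma\epsilon\,b^\sigma+Y^\sigma$ for $\sigma=+,-,0$, where
\begin{align}
Y^\pm=\lambda R_y+c_\pm\tilde\lambda R_z+i{\cal D}b^\pm,\qquad
Y^0=(c_+-c_-)\tilde\lambda R_z+i{\cal D}b^0 .
\end{align}
Since $(\omega-\sigma\epsilon)b^\sigma=(\omega-\Lambda)b^\sigma+Y^\sigma$, Eq.~(\ref{white}) implies
\begin{align}
|\omega-\sigma\epsilon|\sqrt{S_{b^\sigma}}\le\sqrt{S_{Y^\sigma}}+\sqrt{{\cal E}(b^\sigma)} .
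\label{point}
\end{align}

Let $I$ be the window $|\omega+\epsilon|\le\Delta$, with $0<\Delta\le\epsilon/2$, and write $\|X\|_I^2=\int_IS_X\,d\omega/2\pi$. The weight of the negative branch is $N_-=\|p_{\bm k}\|_I^2$. The triangle inequality gives
\begin{align}
\big|2\epsilon\sqrt{N_-}-\|b^-\|\big|\le\|b^-\|_{I^c}+\|b^+\|_I+\|b^0\|_I ,\nonumber
\end{align}
where $I^c$ is the complement of $I$. On $I^c$ we have $|\omega+\epsilon|\ge\Delta$ and $\int(\omega+\epsilon)^{-2}d\omega/2\pi=1/\pi\Delta$. On $I$ both $|\omega|$ and $|\omega-\epsilon|$ are at least $\epsilon/2$. Inserting (\ref{point}), we arrive at
\begin{align}
&\big|2\epsilon\sqrt{N_-}-\|b^-\|\big|\le\eta,\nonumber\\
&\eta=\frac{\|Y^-\|}{\Delta}+\sqrt{\frac{{\cal E}(b^-)}{\pi\Delta}}
+\frac2\epsilon\sum_{\sigma=+,0}\left[\|Y^\sigma\|+\sqrt{\frac{\Delta\,{\cal E}(b^\sigma)}{\pi}}\right].
\label{main}
\end{align}
No approximation has been made. Equation (\ref{main}) holds at each $\bm k\neq0$, for all densities, couplings and system sizes, and everything in it except $N_-$ is an equal-time average.

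The first consequence is a lower bound on the emission. Take $\bar n=\langle n\rangle$ and $\bar m=\langle m\rangle$. The operator $b^-$ is the Fourier component of $wp$, where $w=E-\epsilon+U\delta n+c_-\tilde U\delta m$ with $E$ held fixed. On one site $[wp,p^\dagger w]=w^2(n+1)-(w-U)^2n=(w+Un)^2-U^2n(n+1)$. Hence
\begin{align}
\langle[b^-,b^{-\dagger}]\rangle=4\epsilon^2v^4+\zeta^2-U^2\langle n(n+1)\rangle
\le\zeta^2-4\epsilon^2v^2,
\end{align}
where $\zeta=\|2U\delta n+c_-\tilde U\delta m\|$ is evaluated on one site, and we used $U^2\langle n(n+1)\rangle\ge\lambda^2=4\epsilon^2v^2(v^2+1)$. As $\|b^{-\dagger}\|^2\ge0$, it follows that $\|b^-\|^2\ge4\epsilon^2v^2-\zeta^2$. Equation (\ref{main}) then gives
\begin{align}
\sqrt{N_-}\ \ge\ v-\frac{\zeta+\eta}{2\epsilon}.
\label{lower}
\end{align}

To see when the correction is small, consider a dense gas whose local fluctuations are at the level of shot noise,
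\begin{align}
p,\ \delta n,\ \delta m=O(\bar n^{1/2}),\qquad d=O(1),
\label{scaling}
\end{align}
meaning that the norms of products of these operators scale accordingly. At fixed $J$, $\lambda$ and $\tilde\lambda$, the quantities $\zeta$, $\|R_y\|$ and $\|R_z\|$ are then $O(\bar n^{-1/2})$. By Parseval's identity the same is true of the remainders in root mean square over any finite fraction of the momenta, uniformly in $M$. What is left of $\eta$ comes from ${\cal D}$ and ${\cal E}$, and is small for weak damping. In such a gas no nonequilibrium distribution can bring the negative branch below its zero-temperature weight $v^2$, even when there is no long-range order. This does not conflict with Ref.~\cite{hanai18}, where damping is appreciable and pair breaking lies outside a bosonic model.

The damping terms also show the origin of the visibility criterion of Ref.~\cite{byrnes12}. For $E\gg\lambda$ the signal $2\epsilon v$ is close to $\lambda$. With a loss rate $\gamma$ and a rate $\gamma_{\rm sp}$ of spontaneous scattering into the observed mode, the square roots in $\eta$ are of order $\lambda\sqrt{\gamma/\Delta}$ and $\sqrt{\gamma_{\rm sp}\Delta}$. As an order of magnitude, both can be made small if $\lambda^2\gg\gamma\gamma_{\rm sp}$. This is $\lambda\gg\gamma$ when the gain is the same at all momenta, but it is no restriction when the pump misses the observed mode.

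In the latter case the weight can be found exactly at large kinetic energy, even for large density fluctuations. Let $J\to\infty$ with $U$, $\tilde U$, $\bar n$ and $\bar m$ fixed, while $M$ may vary in any way. We describe the detector by a fixed smooth periodic function $f(\bm k)\ge0$ that vanishes near $\bm k=0$, and take $\Delta=\theta\epsilon$ with fixed $0<\theta\le1/2$. We assume three things:
(i) each moment of $n_x$ and $m_x$ stays bounded;
(ii) the gas occupies the bottom of the band, so that $\|d\|\to0$;
(iii) the observed modes suffer only loss, $[L,p_{\bm k}]=0$ and ${\cal D}p_{\bm k}=-\gamma p_{\bm k}/2$ with $\gamma$ fixed, while $\|{\cal D}X_{\bm k}\|$ and ${\cal E}(X_{\bm k})$ stay bounded for $X=y,z$.
With $G_2=\langle p_x^{\dagger2}p_x^2\rangle=g^{(2)}\langle n\rangle^2$, the result is
\begin{align}
\frac1M\sum_{\bm k}f(\bm k)\left[4E^2N_-(\bm k)-U^2G_2\right]\longrightarrow0 .
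\label{law}
\end{align}

To show this, note that on the support of $f$ the energies $E$, $\epsilon$ and $\Delta$ are all of order $J$, and $\epsilon/E\to1$. For a polynomial $\Pi$ in the fields on neighboring sites, $\|\Pi d\|^2\le\|d\|\,\|\Pi^\dagger\Pi d\|$, which tends to zero by (i) and (ii). Every term of (\ref{rem}) that contains $J$ ends with a factor $d$, so $\|R_y\|$ and $\|R_z\|$ are $o(J)$ on each site. Also $M^{-1}\sum_{\bm k}E\|p_{\bm k}\|^2=\frac J2\sum_{x'}\|d\|^2$, so $\|p_{\bm k}\|\to0$ in mean square on the support of $f$. Together with (iii), these facts give $\|Y^\sigma\|=o(J)$ in mean square and ${\cal E}(b^\sigma)=O(1)$. Thus $\eta\to0$ in mean square.

It remains to evaluate $\|b^-\|$. We have $b^--U(np)_{\bm k}=(E-\epsilon-\lambda)p_{\bm k}+c_-\tilde\lambda z_{\bm k}$. This tends to zero in mean square, since $0\le\epsilon-E\le\lambda$ and $0\le c_-\le\lambda/E$. Normal ordering gives
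\begin{align}
\|(np)_{\bm k}\|^2=G_2+\sum_{\bm r}e^{-i\bm k\cdot\bm r}T(\bm r),\qquad
T(\bm r)=\langle p_x^{\dagger2}p_{x+\bm r}^\dagger\,p_x\,p_{x+\bm r}^2\rangle .
\end{align}
Write $f(\bm k)=\sum_{\bm r}f_{\bm r}e^{i\bm k\cdot\bm r}$, where $\sum f_{\bm r}=f(0)=0$. The second term then contributes $\sum f_{\bm r}[T(\bm r)-T(0)]$ to the average over $\bm k$. The difference $T(\bm r)-T(0)$ is a sum of three normally ordered terms, each containing $p_{x+\bm r}-p_x$ or its adjoint, which can be moved to the outside. By the Schwarz inequality and (i), it is at most a constant times $|\bm r|\max\|d\|$. As $\sum|\bm r||f_{\bm r}|$ is finite, the contribution vanishes, and (\ref{law}) follows from (\ref{main}).

The assumptions can be verified for a pumped lattice of any fixed size. Let $a_x=\sum_m\sqrt m\,|m-1\rangle\langle m|$ remove a reservoir particle at $x$. Polariton loss, reservoir decay and pumping have the jump operators
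\begin{align}
\sqrt\gamma\,p_x,\qquad\sqrt{\gamma_R}\,a_x,\qquad\sqrt P\sum_m|m+1\rangle\langle m|_x ,
\label{jumps}
\end{align}
and we let the reservoir feed the lowest mode through $\sqrt r\,p^\dagger_{\bm k=0}a_x$. The total number $\sum_x(n_x+m_x)$ commutes with $H$, grows at rate $MP$, and decays at a rate of at least $\min(\gamma,\gamma_R)$ per particle. Its moments are therefore bounded by those of a Poisson distribution that does not depend on $J$. This gives (i), and also (iii), because the gain operators commute with $p_{\bm k}$ and $p_{\bm k}^\dagger$ for $\bm k\ne0$. For the same reason ${\cal D}H_K=-\gamma H_K$. The balance $\langle{\cal L}H\rangle=0$ now reads $\gamma\langle H_K\rangle=\langle{\cal D}(H-H_K)\rangle$, and its right side is bounded by (i). Hence $\|d\|^2=O(1/J)$, which is (ii). In this model $4E^2N_--U^2G_2\to0$ at each $\bm k\ne0$, with no further assumption, for every pump strength and every ratio $U/\gamma$.

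An explicit case below threshold is obtained by replacing the reservoir with a linear gain $\sqrt R\,p^\dagger_{\bm k=0}$, where $0<R<\gamma$. The total polariton number $N$ is then dominated by a geometric distribution, and the same argument applies. As $J\to\infty$ the population of all modes with $\bm k\ne0$ vanishes. The balance of probability flow between $N$ and $N+1$ particles becomes $\gamma P_{N+1}=RP_N$, so that $g^{(2)}\to2$ and
\begin{align}
N_-\simeq 2\,\frac{(U\langle n\rangle)^2}{4E^2}.
\end{align}
This is twice the Bogoliubov weight $v^2$ at the same density, however small that density is. A negative branch with a $k^{-4}$ weight is thus evidence of pair correlations, and does not by itself show condensation. The analogous effect is known in equilibrium Fermi gases \cite{schneider10}, where the weight is Tan's contact \cite{tan08}, and contact relations for polaritons were discussed in Ref.~\cite{hu20}. Equation (\ref{law}) establishes it for the frequency-resolved emission of a pumped Bose gas.

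We now turn to the line shape, for the local reservoir of Refs.~\cite{wouters07,byrnes12} with gain coefficient $rm$. The jump operators are (\ref{jumps}) together with $\sqrt r\,p_x^\dagger a_x$. We take the reference numbers from the mean-field conditions $r\bar m=\gamma$ and $P=\gamma_R\bar m+\gamma\bar n$, and write $\kappa=r\bar n$, $\Gamma=\gamma_R+\kappa$ and $\beta=\tilde\lambda+i\kappa/2$. Direct commutation gives
\begin{align}
{\cal D}p&=\tfrac12(rm-\gamma)p,\qquad {\cal D}(np)=\tfrac32(rm-\gamma)np+2rmp,\nonumber\\
{\cal D}(\delta m\,p)&=\tfrac12(rm-\gamma)\delta m\,p+[P-\gamma_Rm-rm(n+2)]p .\nonumber
\end{align}
Equations (\ref{eom}) become
\begin{align}
\Lambda\begin{pmatrix}p\\y\\z\end{pmatrix}
=\begin{pmatrix}E&\lambda&\beta\\2E&-E&i\kappa\\0&-i\gamma&-i\Gamma\end{pmatrix}
\begin{pmatrix}p\\y\\z\end{pmatrix}
+\begin{pmatrix}0\\R_y'\\R_z'\end{pmatrix},
\label{matrix}
\end{align}
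with the exact remainders
\begin{align}
R_y'=R_y+\frac{ir}{\bar n}\left(\tfrac32\delta m\,\delta n+2m\right)p,\qquad
R_z'=R_z+\frac{ir}{\bar n}\left(\tfrac12\delta m^2-\delta m\,\delta n-2m\right)p .\nonumber
\end{align}
The matrix has the same eigenvalues as the linearized one of Refs.~\cite{wouters07,byrnes12}. With $s=\omega+i\Gamma$, define
\begin{align}
A&=(\omega+E)s-\kappa\gamma,\qquad B=\lambda s-i\gamma\beta,\qquad C=\beta(\omega+E)+i\kappa\lambda,\nonumber\\
D&=(\omega^2-\epsilon^2)s-\kappa\gamma\omega+2i\gamma\tilde\lambda E .
\end{align}
For $Z=Ap+By+Cz$, Eq.~(\ref{matrix}) gives
\begin{align}
(\omega-\Lambda)Z=Dp-BR_y'-CR_z' .
\label{zeq}
\end{align}

The noise strength ${\cal E}(Z)$ is a single-site average. For loss, the only nonzero commutator is $[p,\bar ny]=p^2$. For gain, the commutators of $p^\dagger a$ with $p$, $\bar ny$ and $\bar nz$ are $-a$, $-a(2n-\bar n)$ and $a(n+1-\delta m)$. Reservoir pumping and decay fail to commute only with $z$. Hence
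\begin{align}
\bar n^2{\cal E}(Z)={}&\gamma G_2|B|^2
+r\left\langle m\,\big|\bar nA+(2n-\bar n)B-(n+1-\delta m)C\big|^2\right\rangle\nonumber\\
&+\langle(P+\gamma_Rm)n\rangle|C|^2 .
\end{align}
Put $S_0={\cal E}(Z)/|D|^2$. By (\ref{white}), (\ref{zeq}) and the triangle inequality,
\begin{align}
|D|\,\big|\sqrt S-\sqrt{S_0}\big|\le|B|\sqrt{S_{R_y'}}+|C|\sqrt{S_{R_z'}} .\nonumber
\end{align}
Applying the Schwarz inequality, integrating, and using Parseval's identity, we obtain
\begin{align}
\frac1M\sum_{\bm k}\int\frac{d\omega}{2\pi}\,\frac{|D|^2}{|B|^2+|C|^2}\left(\sqrt S-\sqrt{S_0}\right)^2
\le\|R_y'\|^2+\|R_z'\|^2 ,
\label{shape}
\end{align}
where the right side is evaluated on one site. This bound is again exact. It includes the flat part of the dispersion, where the eigenmodes of Ref.~\cite{byrnes12} are not bosonic.

If (\ref{scaling}) holds as $\bar n\to\infty$ at fixed $J$, $\lambda$, $\tilde\lambda$, $\kappa$, $\gamma$ and $\gamma_R$, the right side of (\ref{shape}) is $O(1/\bar n)$ for any $M$, and $S_0$ tends to
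\begin{align}
S_0(\bm k,\omega)=\gamma\,\frac{|B|^2+|A+B-C|^2+(1+2\gamma_R/\kappa)|C|^2}{|D|^2}.
\label{closed}
\end{align}
The three terms arise from photon loss, scattering out of the reservoir, and the pumping and decay of the reservoir. Equation (\ref{closed}) is the counterpart for this reservoir of the linearized spectrum of Ref.~\cite{chiocchetta14}, and (\ref{shape}) bounds its distance from the nonlinear one. Up to a phase, $B/D$ is the linear response at $(\bm k,\omega)$ to a probe at $(-\bm k,-\omega)$. The first term is thus four-wave mixing seeded by the vacuum, as required by the quantum limit on amplifiers \cite{caves82}. A four-wave mixing signal on the negative branch is always accompanied by spontaneous emission there.

Equation (\ref{closed}) determines the population that was taken to be thermal in Ref.~\cite{byrnes12}. Consider long-lived polaritons, $\gamma\to0$, with $\lambda>0$ and $\bm k\neq0$. The roots of $D$ near $\pm\epsilon$ then have half-width $\gamma(\kappa\Gamma+2\tilde\lambda E)/2|s_0|^2$, where $s_0=\epsilon+i\Gamma$. Let $h=\tilde\lambda(u-v)+i\kappa(u+v)/2$. To leading order,
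\begin{align}
(B,\,A+B,\,C)=\begin{cases}2\epsilon u\,(vs_0,\ us_0,\ h),&\omega=\epsilon,\\
-2\epsilon v\,(us_0,\ vs_0,\ h)^*,&\omega=-\epsilon ,\end{cases}\nonumber
\end{align}
and $\epsilon(u-v)^2=E$ gives $\kappa\Gamma+2\tilde\lambda E=2(u-v)\,{\rm Re}(s_0^*h)$. Integrating the two Lorentzian peaks, we find the weights $N_+=u^2\nu$ and $N_-=v^2(\nu+1)$, with
\begin{align}
\nu=\frac{v^2|s_0|^2+|us_0-h|^2+(1+2\gamma_R/\kappa)|h|^2}{\kappa\Gamma+2\tilde\lambda E}.
\end{align}
The numerator is at least $v^2|s_0|^2+|h|^2\ge2v\,{\rm Re}(s_0^*h)$, so $\nu\ge v/(u-v)=v(u+v)$. It follows that
\begin{align}
\frac{v^2}{u^2}<\frac{N_-}{N_+}\le\frac vu<1 .
\end{align}
In this limit the reservoir can never produce the spectrum of Ref.~\cite{byrnes12} in which only the negative branch is bright, and a separate cooling mechanism would be needed. At large $E$ we find $N_-\simeq\lambda^2/[4(\kappa\Gamma+2\tilde\lambda E)]$, so a gain that reaches all momenta turns the $k^{-4}$ tail into a plateau or a $k^{-2}$ tail. A flattened tail was reported in Ref.~\cite{pieczarka20}, although we do not attempt to fit it.

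Finally, consider $\lambda=\tilde\lambda=0$ at any $\gamma>0$. Here Ref.~\cite{byrnes12} found numerically that the negative branch appears together with relaxation oscillations, that is, for $\kappa\gamma>\Gamma^2/4$. At $\omega=-E$ we have $A=-\kappa\gamma$, $B=\kappa\gamma/2$, $C=0$ and $D=\kappa\gamma E$, so (\ref{closed}) equals $\gamma/2E^2$ exactly. At $\omega=-E\pm\Delta$, with $\Delta$ fixed and $E$ large, we have $|A|\simeq\Delta E$ and $|D|\simeq2\Delta E^2$, while $B$ and $C$ stay bounded. There (\ref{closed}) approaches $\gamma/4E^2$, only half as much. A peak on the negative branch therefore exists at large $E$ for all reservoir parameters, whether or not relaxation oscillations occur.

In summary, we have bounded the weight and the line shape of the negative branch in the nonlinear quantum model of a pumped polariton gas. The inequalities (\ref{main}), (\ref{lower}) and (\ref{shape}) require neither a condensate nor a thermal population. At large kinetic energy the weight measures the local pair correlation, and for a finite lattice pumped in its lowest mode this was derived with no assumption on the steady state. One question that we have not settled is which pumping schemes keep the local fluctuations small. The scaling (\ref{scaling}), and conditions (i) and (ii) in an unbounded system, are hypotheses on the state and may fail, for example in a gas with many vortices. The inequalities remain true in that case but lose their force. Polarization, disorder and the fermionic structure of the excitons have not been included.

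\begin{thebibliography}{99}
\bibitem{kasprzak06} J. Kasprzak {\it et al.}, Nature {\bf 443}, 409 (2006).
\bibitem{utsunomiya08} S. Utsunomiya {\it et al.}, Nat. Phys. {\bf 4}, 700 (2008).
\bibitem{wouters09} M. Wouters and I. Carusotto, Phys. Rev. B {\bf 79}, 125311 (2009).
\bibitem{kohnle11} V. Kohnle {\it et al.}, Phys. Rev. Lett. {\bf 106}, 255302 (2011).
\bibitem{pieczarka15} M. Pieczarka {\it et al.}, Phys. Rev. Lett. {\bf 115}, 186401 (2015).
\bibitem{pieczarka20} M. Pieczarka {\it et al.}, Nat. Commun. {\bf 11}, 429 (2020).
\bibitem{byrnes12} T. Byrnes, T. Horikiri, N. Ishida, M. Fraser, and Y. Yamamoto, Phys. Rev. B {\bf 85}, 075130 (2012).
\bibitem{wouters07} M. Wouters and I. Carusotto, Phys. Rev. Lett. {\bf 99}, 140402 (2007).
\bibitem{chiocchetta14} A. Chiocchetta and I. Carusotto, Phys. Rev. A {\bf 90}, 023633 (2014).
\bibitem{frerot23} I. Fr\'erot {\it et al.}, Phys. Rev. X {\bf 13}, 041058 (2023).
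\bibitem{doan20} T. D. Doan, D. B. Tran Thoai, and H. Haug, Phys. Rev. B {\bf 102}, 165126 (2020).
\bibitem{pieczarka22} M. Pieczarka, O. Bleu {\it et al.}, arXiv:2112.03768.
\bibitem{hanai18} R. Hanai, P. B. Littlewood, and Y. Ohashi, Phys. Rev. B {\bf 97}, 245302 (2018).
\bibitem{altman15} E. Altman, L. M. Sieberer, L. Chen, S. Diehl, and J. Toner, Phys. Rev. X {\bf 5}, 011017 (2015).
\bibitem{mora03} C. Mora and Y. Castin, Phys. Rev. A {\bf 67}, 053615 (2003).
\bibitem{stringari95} S. Stringari, arXiv:cond-mat/9311024.
\bibitem{freericks13} J. K. Freericks, V. Turkowski, H. R. Krishnamurthy, and M. Knap, arXiv:1208.3902.
\bibitem{lax66} M. Lax, Phys. Rev. {\bf 145}, 110 (1966).
\bibitem{schneider10} W. Schneider and M. Randeria, Phys. Rev. A {\bf 81}, 021601(R) (2010).
\bibitem{tan08} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2971 (2008).
\bibitem{hu20} H. Hu, H. Deng, and X.-J. Liu, arXiv:2004.05559.
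\bibitem{caves82} C. M. Caves, Phys. Rev. D {\bf 26}, 1817 (1982).
\end{thebibliography}

\end{document}
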